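\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pom}{\partial\Omega}
\newcommand{\hm}{\omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Poisson kernels and uniform rectifiability]{Poisson kernels in $L^p$ and uniform rectifiability: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\ree$, $n\ge2$, be an open set with Ahlfors-David regular boundary. We give a short proof of the theorem of Hofmann and Martell that scale invariant $L^p$ bounds for the Poisson kernel force $\pom$ to be uniformly rectifiable. Jensen's formula, one integration by parts, and Taylor's theorem on a convex set lead directly to the David-Semmes condition of bilateral approximation by unions of planes.
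\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

This note concerns a free boundary theorem of Hofmann and Martell \cite{HM}: if the boundary of an open set is Ahlfors-David regular (ADR), and harmonic measure is absolutely continuous in a quantitative, scale invariant sense, then the boundary is uniformly rectifiable (UR). No connectivity is assumed. For domains with Harnack chains, the result had been obtained earlier in \cite{HMU}. Our purpose is to give a short proof of the general case.

For an open set $\Omega\subset\ree$, write $\sigma:=H^n|_{\pom}$, and let $\hm^Y$ be harmonic measure with pole $Y\in\Omega$. Surface balls are denoted by $\Delta=\Delta(x,r):=B(x,r)\cap\pom$, with $x\in\pom$, and $C\Delta:=\Delta(x,Cr)$. The remaining terminology is recalled in Section \ref{s2}.

\begin{theorem}[{\cite[Theorem 1.1]{HM}}]\label{t1}
Let $\Omega\subset\ree$, $n\ge2$, be open, with $n$-dimensional ADR boundary, and let $C_0,C_1\ge1$ and $p>1$. Assume that to each $\Delta=\Delta(x,r)$, $0<r<\diam\pom$, there corresponds a point $Y_\Delta\in\Omega\cap B(x,C_0r)$, with $\dist(Y_\Delta,\pom)\ge r/C_0$, such that
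\begin{enumerate}
\item[(a)] $\hm^{Y_\Delta}(\Delta)\ge 1/C_0$;
\item[(b)] $\hm^{Y_\Delta}\ll\sigma$ in $C_1\Delta$, and the density $k^{Y_\Delta}$ obeys
\begin{equation}\label{eq:Lp}
\int_{C_1\Delta}(k^{Y_\Delta})^p\,d\sigma\le C_0\,\sigma(C_1\Delta)^{1-p}.
\end{equation}
\end{enumerate}
Then $\pom$ is UR, with constants that depend only on $n$, $p$, $C_0$ and the ADR constant.
\end{theorem}

\noindent\emph{Remark.} In \cite{HM} the constant $C_1$ is taken large; here $C_1=1$ is allowed. In fact (a) and (b) enter only through the non-degeneracy condition \eqref{eq:nondeg} below. That a condition of this kind suffices was observed in \cite{MT}, and subsequently in \cite{HLMN}.

\smallskip
As in \cite{HM}, the theorem has the following consequence.

\begin{corollary}\label{c1}
Let $E\subset\ree$, $n\ge2$, be an $n$-dimensional ADR set, and let $\Omega:=\ree\setminus E$. Assume that there are $C_0\ge1$ and $p>1$ with the following weak-$A_\infty$ property. Whenever $x\in E$, $0<r<\diam E$ and $Y\in\Omega\setminus B(x,2r)$, we have $\hm^Y\ll\sigma$ in $\Delta(x,r)$, and the density $k^Y$ satisfies
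\begin{equation}\label{eq:RH}
\Big(\fint_{\Delta'}(k^Y)^p\,d\sigma\Big)^{1/p}\le C_0\fint_{2\Delta'}k^Y\,d\sigma
\end{equation}
for all surface balls $\Delta'=B'\cap E$ with $2B'\subset B(x,r)$. Then $E$ is UR, with constants that depend only on $n$, $p$, $C_0$ and the ADR constant.
\end{corollary}

We know of two earlier routes to Theorem \ref{t1}. The first, that of \cite{HM} and of its published extension \cite{HLMN}, builds on work of Lewis and Vogel \cite{LV}. A stopping time argument produces a sawtooth region on which harmonic measure has density comparable to $1$. If $u$ is the Green function, then $u|\nabla^2u|^2$ is integrated by parts over that region, using the theorem that sawtooth boundaries are ADR \cite[Appendix A]{HMM}. An analysis along chains of balls in enlarged Whitney regions then yields the ``weak half-space approximation'' property (WHSA). Finally, a separate geometric argument shows that WHSA implies bilateral approximation by unions of planes (BAUP), which implies UR by a theorem of David and Semmes \cite{DS2}. This scheme is developed further in \cite{Az,CHM}.

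The second route, due to Mourgoglou and Tolsa \cite{MT}, proves that the Riesz transform is bounded on $L^2(\sigma)$, and then invokes the theorem of Nazarov, Tolsa and Volberg \cite{NToV}. The proof of the latter also ends with BAUP, although Tolsa \cite{To} has shown how to use a more basic criterion there. For related results, see \cite{GMT,AGMT,DM}.

We keep the basic idea of \cite{LV,HM}: control $\iint u|\nabla^2u|^2$ near a large set $F\subset\pom$ on which harmonic measure has density comparable to $1$, and conclude that $u$ is usually almost affine. The simplification comes from two observations.

First, we discard the cubes near which $F$ is not very dense in $\pom$, and this costs nothing beyond the estimate already needed for the integration by parts. In the remaining cubes, $u$ grows linearly away from (nearly) \emph{every} boundary point. We can therefore produce a hyperplane through every such point, and this is BAUP itself. No intermediate condition such as WHSA is needed.

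Second, the hyperplane is a level set of a single Taylor polynomial $L$ of $u$. The set where $L$ exceeds a small threshold is convex, and $u$ cannot become small along a segment in that set, so the segment cannot reach the boundary. This argument (Lemma \ref{l:plane}) replaces the analysis along chains of balls.

The other devices are familiar. The set $F$ is obtained by removing points of high and low density, as in \cite{HM,MT}. We pass from harmonic measure to $u$ by spherical means, as is done in \cite{AC}; this makes comparison estimates for the Green function and boundary H\"older estimates unnecessary. We integrate by parts against a cut-off function, so no sawtooth domain appears. The pointwise form of BAUP in Definition \ref{d:good} is essentially that of \cite{NToV}, and the last step is the usual John-Nirenberg argument. Apart from dyadic cubes and textbook facts, the only result quoted in the proof of Theorem \ref{t1} is the purely geometric BAUP theorem. It is a substantial theorem, and it is quoted in the same way in \cite{HM,HLMN}.

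Section \ref{s2} collects the background. We construct $F$ in Section \ref{s3}, study the Hessian of $u$ in Section \ref{s4}, and verify BAUP in Section \ref{s5}. Corollary \ref{c1} is deduced in Section \ref{s6}.

\section{Preliminaries}\label{s2}

Throughout, $E:=\pom$ and $\delta(X):=\dist(X,E)$ for $X\in\ree$. Balls are open, and $|\nabla^2u|$ is the Euclidean norm of the Hessian. Implicit constants depend only on $n$, $p$, $C_0$ and the ADR constant.

\begin{definition}[\textbf{ADR}]
A closed set $E\subset\ree$ is ($n$-dimensional) ADR if $C^{-1}r^n\le\sigma(\Delta(x,r))\le Cr^n$ for all $x\in E$ and $0<r<\diam E$.
\end{definition}

The upper bound then holds for all $r>0$, with a larger constant, and $E$ has Lebesgue measure zero.

\begin{definition}[\textbf{UR}]
An ADR set $E$ is UR if there are $c,M>0$ such that, for all $x\in E$ and $0<r<\diam E$, some $M$-Lipschitz image of the ball of radius $r$ in $\mathbb{R}^n$ covers a subset of $\Delta(x,r)$ of measure at least $cr^n$.
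\end{definition}

\begin{lemma}[\textbf{Dyadic cubes} \cite{DS1,DS2,Ch}]\label{l:cubes}
Let $E$ be ADR. There are $a\in(0,1/2]$, depending only on $n$ and the ADR constant, and Borel partitions $\dd_k$ of $E$, for the integers $k$ with $2^{-k}<2\diam E$, such that $\dd_{k+1}$ refines $\dd_k$, and each $Q\in\dd_k$ has a point $x_Q$ for which
\[
\Delta(x_Q,a\,\ell(Q))\subset Q,\qquad \diam Q\le\ell(Q):=2^{-k}.
\]
\end{lemma}

We have shifted the generations to remove the usual constant in the diameter bound. Let $\dd$ be the disjoint union of the $\dd_k$, and let $\dd_Q$ consist of $Q$ and its descendants. Note that $\sigma(Q)\approx\ell(Q)^n$.

\begin{definition}[\textbf{BAUP}]
A pair $(x,t)\in E\times(0,\diam E)$ is \emph{$\eps$-approximable} if there is a union $U$ of hyperplanes such that $\dist(\cdot,U)\le\eps t$ on $\Delta(x,t)$, and $\delta\le\eps t$ on $U\cap B(x,t)$. We say that $E$ satisfies BAUP if, for each $\eps>0$, the pairs that are not $\eps$-approximable form a Carleson set. This means that their $d\sigma\,dt/t$ measure in $\Delta(x,r)\times(0,r)$ is at most $C_\eps r^n$, for all $x\in E$ and $0<r<\diam E$.
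\end{definition}

\begin{theorem}[{\cite[Theorem I.2.18]{DS2}}]\label{t:DS}
An ADR set $E\subset\ree$ that satisfies BAUP is UR, with constants controlled by $n$, the ADR constant and the constants $C_\eps$.
\end{theorem}

\begin{definition}[\textbf{Good and bad cubes}]\label{d:good}
Given $\eps\in(0,1)$, a cube $Q$ is \emph{good} if through each $z\in E$ with $\dist(z,Q)\le\ell(Q)$ there passes a hyperplane $P$ such that
\[
\delta\le\eps\,\ell(Q)\quad\text{on }P\cap B(z,2\ell(Q)).
\]
The remaining cubes are \emph{bad}, and form the collection $\B=\B(\eps)$.
\end{definition}

We turn to harmonic functions. If $u\ge0$ is harmonic in $B(X,\rho)$, then the interior estimates and Harnack's inequality give
\begin{equation}\label{eq:int}
\rho|\nabla u(X)|+\rho^2|\nabla^2u(X)|\lesssim u(X),\qquad u\approx u(X)\ \text{ on }B(X,\rho/2).
\end{equation}

Given $Y\in\Omega$, let $\Omega'$ be the component of $\Omega$ that contains $Y$. Let $u$ be the Green function of $\Omega'$ with pole $Y$, extended by zero to $\ree$. Thus $u\ge0$, and $u$ is harmonic off $E\cup\{Y\}$. The classical facts used in the next lemma may be found in \cite{AG,He}.

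\begin{lemma}[\textbf{Jensen's formula}]\label{l:jensen}
The function $u$ is continuous and subharmonic in $\ree\setminus\{Y\}$, and for a dimensional constant $c_n>0$,
\begin{equation}\label{eq:jensen}
\fint_{\partial B(x,t)}u=c_n\int_0^t\frac{\hm^Y(B(x,s))}{s^n}\,ds,\qquad x\in E,\quad 0<t<\delta(Y).
\end{equation}
\end{lemma}

\begin{proof}
For $x\in E$ and small $t$, the measure $\sigma|_{\Delta(x,t)}$ has mass $\approx t^n$ and Newtonian potential $\lesssim t$. Hence $\Delta(x,t)$ has capacity $\gtrsim t^{n-1}$. By Wiener's criterion, $u$ vanishes continuously on $E$, and so it is subharmonic off $Y$.

Write the fundamental solution as $\gamma(|X|)$, where $\gamma(s)=c_ns^{1-n}/(n-1)$. Then
\begin{equation}\label{eq:rep}
u(X)=\gamma(|X-Y|)-\int_E\gamma(|X-z|)\,d\hm^Y(z),\qquad X\ne Y.
\end{equation}
Indeed, in $\Omega'$ this is the usual formula for the Green function. For $X\notin\Omega'\cup E$ both sides vanish, because $\gamma(|X-\cdot|)$ is harmonic near $\overline{\Omega'}$ and tends to zero at infinity. The two sides are thus subharmonic functions on $\ree\setminus\{Y\}$ that agree almost everywhere, and hence everywhere.

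The mean of $\gamma(|\cdot-z|)$ over $\partial B(x,t)$ is $\gamma(\max(t,|x-z|))$. Averaging \eqref{eq:rep}, and subtracting its value $u(x)=0$ at the center, we get
\[
\fint_{\partial B(x,t)}u=\int_{B(x,t)}\big(\gamma(|x-z|)-\gamma(t)\big)\,d\hm^Y(z).
\]
This is \eqref{eq:jensen}, by Fubini's theorem.
\end{proof}

\section{Proof of Theorem \ref{t1}, step 1: linear growth on a big piece}\label{s3}

Fix $Q_0\in\dd$, and set $\Delta:=\Delta(x_{Q_0},a\,\ell(Q_0))\subset Q_0$, $Y:=Y_\Delta$ and $\hm:=\hm^Y$. Our hypotheses are invariant under dilations. We may therefore rescale $\Omega$, along with the cubes and their lengths, so that $\Delta$ has radius $5C_0$. Then
\[
\delta(Y)\ge5,\qquad \diam E>5,\qquad \ell(Q_0)\approx\sigma(Q_0)\approx\sigma(\Delta)\approx1 .
\]
Let $u$ be the Green function with pole $Y$, as above.

Put $p':=p/(p-1)$ and $\theta:=(2C_0^2)^{-p'}$. For Borel sets $S\subset\Delta$,
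\begin{equation}\label{eq:nondeg}
\sigma(\Delta\setminus S)\le\theta\,\sigma(\Delta)\quad\Longrightarrow\quad\hm(S)\ge\theta .
\end{equation}
Indeed, H\"older's inequality and (b) give $\hm(\Delta\setminus S)\le C_0^{1/p}\theta^{1/p'}\le1/(2C_0)$, so that $\hm(S)\ge1/(2C_0)\ge\theta$ by (a).

\begin{lemma}\label{l:F}
There are a compact set $F\subset Q_0$, and uniform constants $c_0\in(0,1)$ and $A\ge1$, such that $\sigma(F)\ge c_0\,\sigma(Q_0)$ and, with $d(X):=\dist(X,F)$,
\begin{align}
u(X)&\le A\,d(X) &&\text{whenever } d(X)\le2,\label{eq:up}\\
\max_{\partial B(x,t)}u&\ge t/A &&\text{whenever } x\in F,\ 0<t\le1.\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
For large $\lambda$, consider the relatively open subsets of $\Delta$ given by
\begin{align*}
S_+&:=\{x\in\Delta:\ \hm(B(x,t))>\lambda t^n\text{ for some }t\in(0,4]\},\\
S_-&:=\{x\in\Delta:\ \hm(B(x,t))<\lambda^{-1}t^n\text{ for some }t\in(0,4]\}.
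\end{align*}
By Vitali's lemma, $S_+$ is covered by balls $B(x_i,5t_i)$, where the balls $B(x_i,t_i)$ are disjoint and $\hm(B(x_i,t_i))>\lambda t_i^n$. Since $\hm(E)\le1$, we obtain $\sigma(S_+)\lesssim\sum_i t_i^n\le1/\lambda$. Likewise, $S_-$ is covered by balls $B(y_i,s_i)$, with $y_i\in\Delta$ and $s_i\le4$, where the balls $B(y_i,s_i/5)$ are disjoint and $\hm(B(y_i,s_i))<s_i^n/\lambda$. Hence
\[
\hm(S_-)\le\lambda^{-1}\sum_is_i^n\lesssim\lambda^{-1}\sigma(2\Delta)\lesssim1/\lambda .
\]
Fix $\lambda\approx1$ so large that $\sigma(S_+)\le\theta\sigma(\Delta)/2$ and $\hm(S_-)<\theta$. By \eqref{eq:nondeg}, $\sigma(\Delta\setminus S_-)>\theta\sigma(\Delta)$. Thus $\Delta\setminus(S_+\cup S_-)$ contains a compact set $F$ with $\sigma(F)>\theta\sigma(\Delta)/2$.

By \eqref{eq:jensen}, we now have $\fint_{\partial B(x,t)}u\approx t$ for $x\in F$ and $0<t\le4$. This gives \eqref{eq:low}. If $t:=d(X)\in(0,2]$, and $x\in F$ is nearest to $X$, then by subharmonicity
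\[
u(X)\le\fint_{B(X,t)}u\lesssim\fint_{B(x,2t)}u\lesssim t .
\]
Since $u=0$ on $F$, this proves \eqref{eq:up}.
\end{proof}

\section{Proof of Theorem \ref{t1}, step 2: the Hessian of the Green function}\label{s4}

Observe that $\delta\le d$. Since $\delta(Y)\ge5$, the estimates \eqref{eq:int} apply with $\rho=\delta(X)$ whenever $0<\delta(X)\le2$.

A single measure will account for all of the bad cubes that meet $F$. We define
\[
d\nu:=1_{\{d<1\}}\,d\sigma+1_{\{d<1,\ d<5\delta\}}\,u\,|\nabla^2u|^2\,dX .
\]

\begin{lemma}\label{l:nu}
We have $\nu(\ree)\lesssim1$.
\end{lemma}

\begin{proof}
The set $\{d\le4\}$ lies in a ball of radius $\approx1$. Hence its Lebesgue measure and its $\sigma$ measure are $\lesssim1$, and only the second term of $\nu$ needs attention.

Fix $s\in(0,1)$, let $h:=d+s$, and set
\[
\psi:=\min\big(1,(10\delta/h-1)_+\big)\,\min\big(1,(2-d)_+\big).
\]
This Lipschitz function equals $1$ on $\{d\le1,\ h\le5\delta\}$, and it is supported in the compact set $\{d\le2,\ h\le10\delta\}$, which misses $E\cup\{Y\}$. Since $\delta$ and $h$ are $1$-Lipschitz, and $\delta\le h$, we have almost everywhere
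\[
|\nabla\psi|\lesssim1_{\{d\le2\}}+h^{-1}1_T,\qquad T:=\{d\le2,\ 5\delta\le h\}.
\]
Where $u$ is harmonic,
\[
2u|\nabla^2u|^2=\dv V,\qquad V:=u\,\nabla|\nabla u|^2-|\nabla u|^2\,\nabla u .
\]
On the support of $\psi$ we have $u\le10A\delta$ by \eqref{eq:up}, and so $|V|\lesssim(u/\delta)^3\lesssim1$ by \eqref{eq:int}. Therefore
\begin{equation}\label{eq:ibp}
2\iint\psi\,u|\nabla^2u|^2\,dX=-\iint V\cdot\nabla\psi\,dX\lesssim1+\iint_T\frac{dX}{h(X)} .
\end{equation}

Let $X\in T$, so that $h(X)\le3$. The ball $B(X,h(X)/2)$ contains a surface ball of radius $h(X)/4$, and so has $\sigma$ measure $\gtrsim h(X)^n$. Each of its points $y$ satisfies $h(y)\approx h(X)$, $|X-y|<h(y)$ and $d(y)\le4$. By Fubini's theorem,
\[
\iint_T\frac{dX}{h(X)}\lesssim\iint_T\frac{\sigma\big(B(X,h(X)/2)\big)}{h(X)^{n+1}}\,dX
\lesssim\int_{\{d\le4\}}\frac{|B(y,h(y))|}{h(y)^{n+1}}\,d\sigma(y)\lesssim1 .
\]
Thus \eqref{eq:ibp} is bounded uniformly in $s$. As $s\downarrow0$, the sets $\{d<1,\ d+s\le5\delta\}$ increase to $\{d<1,\ d<5\delta\}$, and the lemma follows.
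\end{proof}

Given $t,\eta>0$, we consider two conditions on a point $X$:
\begin{gather}
d(X)\le\delta(X)+\eta t;\label{eq:i}\\
t\,|\nabla^2u(X)|\le\eta\quad\text{if }\delta(X)\ge\eta t.\label{eq:ii}
\end{gather}
The first says that $F$ is dense in $E$ at scale $\eta t$, and the second that $u$ is almost affine away from $E$.

\begin{lemma}\label{l:plane}
There is a uniform constant $K$ with the following property. Let $z\in F$, $0<t\le1$ and $\eta>0$, and suppose that \eqref{eq:i} and \eqref{eq:ii} hold throughout $\overline{B(z,t)}$. Then there is a hyperplane $P\ni z$ such that $\delta\le K\eta t$ on $P\cap B(z,t/2)$.
\end{lemma}

\begin{proof}
Replacing $u$ by $u(z+t\,\cdot)/t$, and rescaling $E$ and $F$ accordingly, we may assume that $z=0$ and $t=1$. Let $\overline B$ be the closed unit ball. By \eqref{eq:up} and \eqref{eq:i},
\begin{equation}\label{eq:small}
u\le A(\delta+\eta)\quad\text{in }\overline B .
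\end{equation}
Set $b:=5A\eta$ and $s:=2Ab=10A^2\eta$. We may assume that $s\le1/4$, since otherwise any hyperplane through $0$ will do, with $K=20A^2$.

By \eqref{eq:low}, there is a point $Z$ with $|Z|=s$ and $u(Z)\ge2b$. By \eqref{eq:small}, $\delta(Z)>\eta$. Let
\[
L(X):=u(Z)+\nabla u(Z)\cdot(X-Z).
\]
If $X\in\overline B$, and $\delta\ge\eta$ on the segment $[Z,X]$, then \eqref{eq:ii} and Taylor's theorem give
\begin{equation}\label{eq:taylor}
|u(X)-L(X)|\le2\eta,\qquad|\nabla u(X)-\nabla L|\le2\eta .
\end{equation}

We claim that $\delta>\eta$ on the convex set $D:=\overline B\cap\{L\ge b\}$, which contains $Z$. If not, then moving from $Z$ along a segment in $D$ we reach a first point $X$ at which $\delta(X)=\eta$. There, \eqref{eq:taylor} and \eqref{eq:small} yield
\[
3A\eta\le b-2\eta\le u(X)\le2A\eta ,
\]
which is absurd. This proves the claim. In particular, \eqref{eq:taylor} holds on all of $D$, and $0\notin D$.

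Thus $L(0)<b$, while $L(Z)\ge2b$. It follows that $|\nabla L|\ge b/s=1/(2A)$, and that the hyperplane $P':=\{L=b\}$ contains a point $X_0$ with $|X_0|\le s$. For $X\in P'\cap\overline B\subset D$, \eqref{eq:taylor} gives
\[
u(X)\le7A\eta,\qquad|\nabla u(X)|\ge\frac1{2A}-2\eta\ge\frac1{4A}.
\]
By \eqref{eq:int}, $\delta(X)\lesssim u(X)/|\nabla u(X)|\lesssim\eta$. Finally, take $P:=P'-X_0$. Each point of $P\cap B(0,1/2)$ lies within distance $s\approx\eta$ of $P'\cap\overline B$, so $P$ has the required property.
\end{proof}

\section{Proof of Theorem \ref{t1}, step 3: the BAUP condition}\label{s5}

Fix $\eps\in(0,1)$, let $\B=\B(\eps)$ be as in Definition \ref{d:good}, and set $\eta:=\eps/(4K+4)\le1/4$.

\begin{lemma}\label{l:pack}
There is a constant $C_\eps$, independent of $Q_0$, such that
\begin{equation}\label{eq:packF}
\sum_{Q\in\B\cap\dd_{Q_0}:\ Q\cap F\ne\emptyset}\sigma(Q)\le C_\eps\,\sigma(Q_0).
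\end{equation}
\end{lemma}

\begin{proof}
The cubes with $\ell(Q)\ge1/14$ belong to boundedly many generations, and contribute $\lesssim\sigma(Q_0)$. Let $Q$ be one of the other cubes in the sum. Write $\ell:=\ell(Q)$ and $t:=4\ell$, and set
\[
W_Q:=\{X:\ \dist(X,Q)\le13\ell,\ \ d(X)\ge2\eta\ell\}.
\]
Since $Q$ meets $F$, we have $2\eta\ell\le d\le14\ell<1$ on $W_Q$. Hence a given point lies in $W_Q$ for at most $C\log(1/\eta)$ generations of such cubes, and for boundedly many cubes in each generation. By Lemma \ref{l:nu}, and since $\sigma(Q_0)\approx1$, it is enough to show that
\begin{equation}\label{eq:mass}
\nu(W_Q)\gtrsim\eta^{n+6}\ell^n .
\end{equation}

We first check that \eqref{eq:i} or \eqref{eq:ii} fails at some point of $N:=\{\dist(\cdot,Q)\le6\ell\}$. Suppose that both hold on $N$, and let $z\in E$ with $\dist(z,Q)\le\ell$. By \eqref{eq:i}, there is $z'\in F$ with $|z-z'|\le\eta t\le\ell$. Then $\overline{B(z',t)}\subset N$, so Lemma \ref{l:plane} provides a hyperplane through $z'$. Its translate $P$ by $z-z'$ contains $z$, and $\delta\le(K+1)\eta t=\eps\ell$ on $P\cap B(z,2\ell)$. Thus $Q$ is good, contrary to assumption.

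Fix $X\in N$ at which one of the conditions fails, and note that $\rho:=\delta(X)\le6\ell$.

\smallskip
\noindent\textbf{Case 1}: \eqref{eq:i} fails at $X$. If $y\in E$ is nearest to $X$, then $d(y)\ge d(X)-\rho>4\eta\ell$. Hence $\Delta(y,2\eta\ell)\subset W_Q$, and $\nu(W_Q)\gtrsim(\eta\ell)^n$.

\smallskip
\noindent\textbf{Case 2}: \eqref{eq:i} holds at $X$, but \eqref{eq:ii} fails. Then $\rho\ge\eta t$, $|\nabla^2u(X)|>\eta/t$, and $d(X)\le2\rho$. On $B':=B(X,\rho/2)$ we have $d\ge\delta>\rho/2\ge2\eta\ell$ and $d<5\rho/2<5\delta$. Hence $B'\subset W_Q\cap\{d<5\delta\}$. By \eqref{eq:int}, $u\gtrsim\rho^2|\nabla^2u(X)|$ on $B'$. Since $|\nabla^2u|^2$ is subharmonic in $B'$,
\[
\nu(W_Q)\ge\iint_{B'}u\,|\nabla^2u|^2\gtrsim\rho^{n+3}|\nabla^2u(X)|^3\ge\eta^{n+6}t^n .
\]

In both cases \eqref{eq:mass} holds.
\end{proof}

We now undo the normalization. We have shown that every $Q_0\in\dd$ contains a set $F$, with $\sigma(F)\ge c_0\sigma(Q_0)$, for which \eqref{eq:packF} holds. For $m\ge0$, let
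\[
M_m:=\sup_{Q_0\in\dd}\ \frac1{\sigma(Q_0)}\sum_{Q\in\B\cap\dd_{Q_0}:\ \ell(Q)\ge2^{-m}\ell(Q_0)}\sigma(Q)\ \le\ m+1 .
\]
Each cube of $\dd_{Q_0}$ that misses $F$ descends from a maximal such cube. The maximal ones are disjoint, and have total measure at most $(1-c_0)\sigma(Q_0)$. Hence $M_m\le C_\eps+(1-c_0)M_m$, that is, $M_m\le C_\eps/c_0$. Letting $m\to\infty$, we obtain
\begin{equation}\label{eq:pack}
\sum_{Q\in\B\cap\dd_{Q_0}}\sigma(Q)\le c_0^{-1}C_\eps\,\sigma(Q_0),\qquad Q_0\in\dd .
\end{equation}

Suppose that $Q$ is good, that $x\in Q$, and that $\ell(Q)/2<t\le\ell(Q)$. Let $U$ be the union of the hyperplanes that Definition \ref{d:good} assigns to the points $z\in\Delta(x,t)$. Then $\Delta(x,t)\subset U$. Since $B(x,t)\subset B(z,2\ell(Q))$ for each such $z$, we also have $\delta\le2\eps t$ on $U\cap B(x,t)$. Consequently, the pairs that are not $2\eps$-approximable lie in
\[
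\bigcup_{Q\in\B}Q\times\big(\ell(Q)/2,\ell(Q)\big].
\]
To estimate the measure of this set in $\Delta(x,r)\times(0,r)$, sum \eqref{eq:pack} over the cubes $Q_0$ that meet $\Delta(x,r)$ and satisfy $r\le\ell(Q_0)<2r$. These cubes are disjoint and lie in $B(x,3r)$, so the measure is $\lesssim C_\eps r^n$. Thus $E$ satisfies BAUP, and Theorem \ref{t1} follows from Theorem \ref{t:DS}. \qed

\section{Proof of Corollary \ref{c1}}\label{s6}

The deduction is the one given in \cite{HM}. We use Bourgain's estimate \cite[Lemma 1]{B}: there is $c\in(0,1)$, depending only on $n$ and the ADR constant, such that $\hm^Y(\Delta(x,r))\ge c$ whenever $x\in E$, $0<r<\diam E$ and $Y\in\Omega\cap B(x,cr)$.

Fix $\Delta=\Delta(x,r)$. By ADR, the set $B(x,r)\cap\{\delta<\tau r\}$ has volume $\lesssim\tau r^{n+1}$ for $0<\tau<1$. Hence, for a small uniform $\tau$, there is $Y\in B(x,cr)$ with $\delta(Y)\ge\tau r$. This point satisfies (a).

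Cover $\Delta$ by boundedly many surface balls $\Delta_i=\Delta(x_i,\tau r/4)$. Since $Y\notin B(x_i,\tau r)$, the hypothesis of the corollary applies to $B(x_i,\tau r/2)$. Thus $\hm^Y\ll\sigma$ in $\Delta$, and by \eqref{eq:RH},
\[
\int_\Delta(k^Y)^p\,d\sigma\lesssim\sum_i\sigma(\Delta_i)\Big(\frac{\hm^Y(2\Delta_i)}{\sigma(2\Delta_i)}\Big)^p\lesssim\sigma(\Delta)^{1-p}.
\]
This is (b) with $C_1=1$, and Theorem \ref{t1} applies. \qed

\end{document}
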